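\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\cod}{codim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\title[A short proof for operators with the Kato property]{A short proof of a theorem on operators with the Kato property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A05, 46B20}
\keywords{Kato property, biorthogonal system, separable quotient, operator range, quasicomplement}

\begin{document}

\begin{abstract}
Jim\'enez-Sevilla, Lajara and Ruiz-Risue\~no proved the following theorem. Suppose that an operator $T:E\to F$ between Banach spaces has the Kato property for a closed subspace $L$, and that $R$ is a dense operator range in $E$ with $\cod(L+R)=\infty$. Then $L$ lies in a closed subspace $E_1$ such that $E/E_1$ is separable, $\cod(E_1+R)=\infty$ and $T(E_1)$ is dense in $T(E)$. We give a short proof which uses only the Hahn--Banach and open mapping theorems. The subspace $E_1$ is written down explicitly in terms of one biorthogonal system. A small perturbation of $E_1$ gives the refinement of the same authors for spaces with weak$^*$-separable dual. It also gives the theorem of Fonf, Lajara, Troyanski and Zanco on which the original proof depends.
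\end{abstract}

\maketitle

\section{Introduction}

An operator $T:E\to F$ between Banach spaces has the \textbf{Kato property} if it is bounded below on no closed subspace of finite codimension. The name comes from Kato's theorem \cite{Kato} that such an operator has compact restrictions of arbitrarily small norm to closed infinite-dimensional subspaces. For separable $E$, Fonf and Shevchik showed that one can also require the image of the subspace to be dense in $T(E)$ (see the account in \cite[Section 1]{JLR}).

Fonf, Lajara, Troyanski and Zanco studied the position of subspaces with dense image relative to a given \textbf{operator range}, that is, the image of a Banach space under an operator. Their result involves a relative form of the Kato property, recalled in Definition \ref{df:kato}.

\begin{thm}[{\cite[Theorem 2.2]{FLTZ}}]\label{th:fltz}
Suppose that $E$ is separable and that $T:E\to F$ has the Kato property for a closed subspace $L$. If an operator range $R\subset E$ satisfies $R\cap L=\{0\}$ and $\cod(L+R)=\infty$, then some closed subspace $E_1\supset L$ satisfies
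$$\dim(E_1/L)=\infty,\qquad E_1\cap R=\{0\}\qquad\text{and}\qquad\overline{T(E_1)}=\overline{T(E)}.$$
\end{thm}

For non-separable spaces, the relevant objects are the proper dense operator ranges in $E$, which form a class denoted by $\mathcal R_d(E)$. By the work of Saxon and Wilansky \cite{SW}, this class is non-empty exactly when $E$ has an infinite-dimensional separable quotient. Jim\'enez-Sevilla, Lajara and Ruiz-Risue\~no \cite[Theorem 3.1]{JLR} found a counterpart of Theorem \ref{th:fltz} for arbitrary $E$ and $R\in\mathcal R_d(E)$, stated below as Theorem \ref{th:main}. They used it, among other things, to extend results of James \cite{James} and Johnson \cite{Johnson} on quasicomplements.

Their proof, the only earlier one known to us, is a reduction to the separable case. An induction on five sequences produces a separable quotient $E/M$. Coefficient estimates in $M^\perp$, a block basic sequence construction and a sequential characterization of the Kato property show that $T$ has that property for $M$. Theorem \ref{th:fltz} is then applied in $E/M$, and it is this theorem which supplies the density of $T(E_1)$.

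Here we give a direct proof, which needs neither Theorem \ref{th:fltz} nor basic sequences. In Section 2 we choose a biorthogonal system $\{x_n,f_n\}_n$, using the hypothesis on $R$ at the odd steps and the hypothesis on $T$ at the even steps. In Section 3 we check that
$$E_1=\bigcap_{j\ \mathrm{odd}}\ker\,(f_j+f_{2j}+f_{4j}+\cdots)$$
has all the required properties. The reason for this formula is that $x_j-x_{2^kj}\in E_1$ for all $k$, while $Tx_{2^kj}\to0$ as $k\to\infty$. Thus $Tx_j\in\overline{T(E_1)}$. Section 4, which is not needed for the main result, derives \cite[Theorem 4.1]{JLR} and Theorem \ref{th:fltz} from the same construction.

Several ingredients are borrowed. Each of the two kinds of inductive step is standard in semi-Fredholm theory (cf.\ \cite{Kato,LS}). The argument for the separability of $E/E_1$ is that of Saxon and Wilansky \cite{SW}, as used for operator ranges in \cite{JL,JLR}. In \cite{JLR}, each Saxon--Wilansky functional is already perturbed by one small functional, attached to a vector on which $T$ is small. The simplification comes from attaching infinitely many such vectors to each functional. A similar splitting of a biorthogonal sequence into infinitely many rows occurs in the construction of fundamental systems by Davis and Johnson \cite{DJ}. Finally, the use in Section 4 of an automorphism built from a total sequence of functionals follows \cite[Section 4]{JLR}.

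Throughout, $E$, $F$ and $G$ are Banach spaces, all real or all complex, and operators are bounded and linear. Codimension is meant in the algebraic sense. For a closed subspace $N\subset E$, we write $Q_N:E\to E/N$ for the quotient map and identify $(E/N)^*$ isometrically with the annihilator $N^\perp\subset E^*$. A system $\{x_n,f_n\}_n\subset E\times E^*$ is \textbf{biorthogonal} if $f_m(x_n)=\delta_{m,n}$ for all $m,n$. The set of odd positive integers is denoted by $J$.

\section{Biorthogonal systems and the Kato property}

We begin with the relative Kato property, in the terminology of \cite[Definition 2.1]{JLR}.

\begin{df}\label{df:kato}
An operator $T:E\to F$ has the Kato property for a closed subspace $L\subset E$ if, given $\varepsilon>0$, each closed finite-codimensional subspace $W\supset L$ of $E$ contains a vector $u\notin L$ with $\|Tu\|\le\varepsilon\|Q_Lu\|$.
\end{df}

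We use the open mapping theorem in its usual dual form \cite[Theorem 4.13]{Rudin}: \emph{if an operator between Banach spaces is not surjective, then its adjoint is not bounded below.}

\begin{prop}\label{pr:system}
Suppose that $T:E\to F$ has the Kato property for $L$, and let $A:G\to E$ be an operator with $\cod(L+A(G))=\infty$. Then there is a biorthogonal system $\{x_n,f_n\}_{n\ge1}\subset E\times L^\perp$ such that
\begin{enumerate}
\item[(i)] $\|x_n\|\le1$ and $\|A^*f_n\|\le2^{-n}$ for odd $n$;
\item[(ii)] $\|f_n\|\le2^{-n}$ and $\|Tx_n\|\le2^{-n}$ for even $n$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $n\ge1$, and suppose that the pairs with index $i<n$ have been chosen. Put
$$N=L+\spn\{x_i:i<n\},\qquad W=\bigcap_{i<n}\ker f_i,\qquad Px=x-\sum_{i<n}f_i(x)x_i,$$
where $W=E$ if $n=1$. The subspaces $N$ and $W$ are closed and contain $L$. The operator $P$ is a projection onto $W$ with $P(N)=L$ and $(I-P)(E)\subset N$. Let $c=\|P\|$, which is positive since $\dim E=\infty$. We must find $x_n\in W$ and $f_n\in N^\perp$ with $f_n(x_n)=1$ which satisfy (i) or (ii).

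Let $n$ be odd. As $\dim(N/L)<\infty$, we have $N+A(G)\ne E$, so $Q_NA$ is not surjective. Its adjoint $A^*|_{N^\perp}$ is therefore not bounded below, and there is $f_n\in N^\perp$ with $\|f_n\|>c$ and $\|A^*f_n\|\le2^{-n}$. Choose $u\in E$ with $\|u\|\le1/c$ and $f_n(u)=1$, and put $x_n=Pu\in W$. Then $\|x_n\|\le1$, and $f_n(x_n)=1$ because $u-Pu\in N$.

Let $n$ be even. By the Kato property and scaling, there is $x_n\in W$ with $\|Q_Lx_n\|=2^nc$ and $\|Tx_n\|\le2^{-n}$. The Hahn--Banach theorem gives $h\in L^\perp$ with $h(x_n)=1$ and $\|h\|=2^{-n}/c$. Put $f_n=h\circ P$. Then $\|f_n\|\le2^{-n}$ and $f_n(x_n)=1$, and $f_n\in N^\perp$ because $P(N)=L$.
\end{proof}

\section{The main result}

The following is \cite[Theorem 3.1]{JLR}. We have added the assertion $\dim(E_1/L)=\infty$ for later use.

\begin{thm}\label{th:main}
Suppose that an operator $T:E\to F$ has the Kato property for a closed subspace $L\subset E$, and that $R\in\mathcal R_d(E)$ satisfies $\cod(L+R)=\infty$. Then $E$ has a closed subspace $E_1$ for which
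\begin{enumerate}
\item[(a)] $L\subset E_1$ and $\dim(E_1/L)=\infty$;
\item[(b)] $E/E_1$ is separable and infinite-dimensional;
\item[(c)] $\cod(E_1+R)=\infty$;
\item[(d)] $\overline{T(E_1)}=\overline{T(E)}$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $R=A(G)$, where $A:G\to E$ is an operator with $\|A\|\le1$, and take the system $\{x_n,f_n\}_n$ of Proposition \ref{pr:system}. Define
$$g_j=\sum_{k=0}^\infty f_{2^kj}\quad(j\in J),\qquad E_1=\bigcap_{j\in J}\ker g_j.$$
By (ii), these series converge in norm, so $g_j\in L^\perp$. Every positive integer has a unique expression $2^ki$ with $i\in J$ and $k\ge0$. Hence
\begin{equation}\label{eq:bi}
g_j(x_{2^ki})=\delta_{i,j}\qquad(i,j\in J,\ k\ge0).
\end{equation}
Moreover, (i) and (ii) give $\|A^*f_n\|\le2^{-n}$ for every $n$. Summing over $n=j,2j,4j,\dots$, we get
\begin{equation}\label{eq:decay}
|g_j(Az)|\le2^{1-j}\|z\|\qquad(j\in J,\ z\in G).
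\end{equation}

(a) We have $L\subset E_1$ because each $g_j$ lies in $L^\perp$. The vectors $x_j-x_{2j}$, $j\in J$, belong to $E_1$ by \eqref{eq:bi}. They are linearly independent modulo $L$, being biorthogonal to the functionals $f_j\in L^\perp$, $j\in J$.

(b) Let $r\in R$. By (i) and \eqref{eq:decay}, the series $\sum_{j\in J}g_j(r)x_j$ converges absolutely, and \eqref{eq:bi} shows that $r-\sum_{j\in J}g_j(r)x_j\in E_1$. Since $R$ is dense, it follows that
\begin{equation}\label{eq:dense}
E=\overline{E_1+\spn\{x_j:j\in J\}}.
\end{equation}
Thus $E/E_1$ is separable. It is infinite-dimensional by \eqref{eq:bi}.

(c) For $1/2<t<1$ put $y_t=\sum_{j\in J}t^jx_j$, so that $g_j(y_t)=t^j$. Let $y=\sum_ta_ty_t$ be a non-trivial finite linear combination, and let $s$ be the largest $t$ with $a_t\ne0$. Then $s^{-j}g_j(y)\to a_s\ne0$ as $j\to\infty$ in $J$. On the other hand, \eqref{eq:decay} shows that $s^{-j}g_j\to0$ pointwise on $E_1+R$. Hence the vectors $y_t$ are linearly independent modulo $E_1+R$.

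(d) Let $j\in J$. By \eqref{eq:bi} we have $x_j-x_{2^kj}\in E_1$ for every $k$, so (ii) gives
$$Tx_j=\lim_{k\to\infty}T(x_j-x_{2^kj})\in\overline{T(E_1)}.$$
Together with \eqref{eq:dense}, this yields $T(E)\subset\overline{T(E_1)}$.
\end{proof}

In particular, the extension of Johnson's theorem \cite{Johnson} obtained in \cite[Corollary 3.6]{JLR} now has an elementary proof. We recall the deduction.

\begin{cor}
Suppose that the sum of two closed subspaces $X,Y\subset E$ is proper and dense, and that $X$ has an infinite-dimensional separable quotient. Then $X_1+Y$ is dense in $E$ for some closed subspace $X_1$ of infinite codimension in $X$.
\end{cor}

\begin{proof}
The range of $T=Q_Y|_X$ is proper and dense in $E/Y$. An operator which is bounded below on a closed finite-codimensional subspace has closed range, so $T$ has the Kato property for $\{0\}$. Apply Theorem \ref{th:main} with any $R\in\mathcal R_d(X)$; such a range exists by \cite{SW}. The resulting subspace $X_1$ has dense image in $E/Y$, which means that $X_1+Y$ is dense in $E$.
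\end{proof}

\section{The Kato property in spaces with weak$^*$-separable dual}

When countably many functionals separate the points of $E/L$, we can move the subspace of Section 3 so that it meets $R$ only inside $L$.

\begin{thm}\label{th:ws}
In addition to the hypotheses of Theorem \ref{th:main}, assume that $(E/L)^*$ is weak$^*$-separable. Then there is a closed subspace $E_2\subset E$ which has properties \textup{(a)--(d)} and satisfies $E_2\cap R=L\cap R$.
\end{thm}

\begin{proof}
Choose functionals $e_j^*$, $j\in J$, in the unit ball of $L^\perp$ with $\bigcap_j\ker e_j^*=L$, listed so that each occurs infinitely often. Define
$$S:E\to\ell_1(J),\qquad Sx=\Big(\frac{e_j^*(x)}{2j^2}\Big)_{j\in J}.$$
Then $\|S\|<1$ and $S|_L=0$.

The operator $\widehat T=(T,S):E\to F\oplus_1\ell_1(J)$ has the Kato property for $L$. Indeed, given $W$ and $\varepsilon$ as in Definition \ref{df:kato}, take $m$ with $\sum_{j>m}j^{-2}\le\varepsilon$. The subspace $W\cap\bigcap_{j\le m}\ker e_j^*$ contains a vector $u\notin L$ with $\|Tu\|\le\frac\varepsilon2\|Q_Lu\|$. Since $|e_j^*(u)|\le\|Q_Lu\|$ for all $j$, we also have $\|Su\|\le\frac\varepsilon2\|Q_Lu\|$.

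Let $x_n$, $g_j$ and $E_1$ be given by the proof of Theorem \ref{th:main} applied to $\widehat T$. The operator $U:\ell_1(J)\to E$ defined by $Ua=\sum_{j\in J}a_jx_j$ has norm at most $1$. Hence $\varphi=I+US$ is an automorphism of $E$ which fixes $L$ pointwise, and $E_2=\varphi^{-1}(E_1)$ inherits (a) and (b) from $E_1$.

Since $\varphi^{-1}=I-\varphi^{-1}US$, we have $T\varphi^{-1}=V\widehat T$, where $V(y,a)=y-T\varphi^{-1}Ua$. As $\widehat T(E_1)$ is dense in $\widehat T(E)$, the subspace $T(E_2)=V\widehat T(E_1)$ is dense in $V\widehat T(E)=T(E)$. This is (d).

By \eqref{eq:bi}, $E_2$ is the common kernel of the functionals
$$g_j\circ\varphi=g_j+\frac{e_j^*}{2j^2}\qquad(j\in J).$$
By \eqref{eq:decay}, their values at any point of $E_2+R$ are $O(j^{-2})$. For $1<p<2$, their values at the vector $\varphi^{-1}\big(\sum_{i\in J}i^{-p}x_i\big)$ are $j^{-p}$. No non-trivial finite linear combination of these sequences is $O(j^{-2})$, so (c) follows.

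Finally, let $r\in E_2\cap R$. Then $e_j^*(r)=-2j^2g_j(r)\to0$ by \eqref{eq:decay}. Each functional occurs infinitely often, so $e_j^*(r)=0$ for all $j$. Thus $r\in L$.
\end{proof}

\begin{rem}
In \cite[Theorem 4.1]{JLR} it is assumed that $R\cap L=\{0\}$, rather than $\cod(L+R)=\infty$. For $R\in\mathcal R_d(E)$ the first condition implies the second, so that result is contained in Theorem \ref{th:ws}. To see this, write $R=A(G)$ with $A$ injective, by factoring out its kernel. Suppose that $L+R$ has a finite-dimensional algebraic complement $D$. Then $(z,l,d)\mapsto Az+l+d$ is a continuous linear bijection from $G\oplus L\oplus D$ onto $E$, and hence an isomorphism. So $R$ is closed, which is impossible for a proper dense subspace.
\end{rem}

We finish by recovering the separable theorem, in which $R$ need not be dense. For this we use one more classical fact: if the range of an operator between Banach spaces has finite codimension, then so does the range of each of its compact perturbations (see \cite[Chapter IV, \S5]{KatoBook}).

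\begin{proof}[Proof of Theorem \ref{th:fltz}]
Write $R=A(G)$. As $E$ is separable, there is a compact operator $K:\ell_1\to E$ with dense range, and $R'=R+K(\ell_1)$ is a dense operator range. The operators
$$(l,z,a)\mapsto l+Az\qquad\text{and}\qquad(l,z,a)\mapsto l+Az+Ka$$
from $L\oplus G\oplus\ell_1$ to $E$ differ by a compact operator. Hence $\cod(L+R')=\infty$, and in particular $R'\in\mathcal R_d(E)$. The dual of the separable space $E/L$ is weak$^*$-separable, so Theorem \ref{th:ws} applies to $R'$. It gives a closed subspace $E_2$ with properties (a) and (d) such that $E_2\cap R'\subset L$. Therefore $E_2\cap R\subset L\cap R=\{0\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DJ} W. J. Davis and W. B. Johnson, \emph{On the existence of fundamental and total bounded biorthogonal systems in Banach spaces}, Studia Math. \textbf{45} (1973), 173--179.

\bibitem{FLTZ} V. P. Fonf, S. Lajara, S. Troyanski and C. Zanco, \emph{Operator ranges and quasicomplemented subspaces of Banach spaces}, Studia Math. \textbf{246} (2019), 203--216.

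\bibitem{James} R. C. James, \emph{Quasi-complements}, J. Approx. Theory \textbf{6} (1972), 147--160.

\bibitem{JL} M. Jim\'enez-Sevilla and S. Lajara, \emph{Operator ranges in Banach spaces with weak star separable dual}, J. Math. Anal. Appl. \textbf{531} (2024), 127881.

\bibitem{JLR} M. Jim\'enez-Sevilla, S. Lajara and M. \'A. Ruiz-Risue\~no, \emph{Operators with the Kato property on Banach spaces}, arXiv preprint, June 2025.

\bibitem{Johnson} W. B. Johnson, \emph{On quasi-complements}, Pacific J. Math. \textbf{48} (1973), 113--118.

\bibitem{Kato} T. Kato, \emph{Perturbation theory for nullity, deficiency and other quantities of linear operators}, J. Analyse Math. \textbf{6} (1958), 261--322.

\bibitem{KatoBook} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, Berlin, 1976.

\bibitem{LS} A. Lebow and M. Schechter, \emph{Semigroups of operators and measures of noncompactness}, J. Funct. Anal. \textbf{7} (1971), 1--26.

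\bibitem{Rudin} W. Rudin, \emph{Functional Analysis}, 2nd ed., McGraw-Hill, New York, 1991.

\bibitem{SW} S. A. Saxon and A. Wilansky, \emph{The equivalence of some Banach space problems}, Colloq. Math. \textbf{37} (1977), 217--226.

\end{thebibliography}

\end{document}
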